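\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newcommand{\cA}{{\cal A}}
\newcommand{\cB}{{\cal B}}
\newcommand{\cE}{{\cal E}}
\newcommand{\cF}{{\cal F}}
\newcommand{\cG}{{\cal G}}
\newcommand{\cJ}{{\cal J}}
\newcommand{\cK}{{\cal K}}
\newcommand{\cL}{{\cal L}}
\newcommand{\cN}{{\cal N}}
\newcommand{\cO}{{\cal O}}
\newcommand{\cX}{{\cal X}}
\newcommand{\cY}{{\cal Y}}
\newcommand{\gv}{\mathfrak{v}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\Qlb}{\bar{\mathbb{Q}}_\ell}
\newcommand{\Flb}{\bar{\mathbb{F}}_\ell}
\newcommand{\on}{\operatorname}
\newcommand{\D}{\on{D}}
\renewcommand{\P}{\on{P}}
\renewcommand{\H}{\on{H}}
\newcommand{\pH}{{}^p\!H}
\newcommand{\Bun}{\on{Bun}}
\newcommand{\Gr}{\on{Gr}}
\newcommand{\Sph}{\on{Sph}}
\newcommand{\Pic}{\on{Pic}}
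\newcommand{\Hom}{\on{Hom}}
\newcommand{\Res}{\on{Res}}
\newcommand{\Irr}{\on{Irr}}
\newcommand{\GL}{\on{GL}}
\newcommand{\GSp}{\on{GSp}}
\newcommand{\GSpin}{\on{GSpin}}
\newcommand{\END}{{\cal E}nd}
\newcommand{\pr}{\on{pr}}
\newcommand{\act}{\on{act}}
\newcommand{\ev}{\on{ev}}
\newcommand{\al}{\check{\alpha}}
\newcommand{\be}{\check{\beta}}
\newcommand{\rh}{\check{\rho}}
\newcommand{\hZ}{\hat{Z}}
\newcommand{\tX}{\tilde{X}}
\newcommand{\iso}{\,\widetilde{\to}\,}
\newcommand{\<}{\langle}
\renewcommand{\>}{\rangle}
\newtheorem{Lm}{Lemma}
\newtheorem{Th}{Theorem}
\newtheorem{Pp}{Proposition}
\newtheorem{Cor}{Corollary}
\theoremstyle{remark}
\newtheorem{Rem}{Remark}
\theoremstyle{definition}
\newtheorem{Def}{Definition}
\newcommand{\Sect}[1]{\bigskip\bigskip\centerline{\scshape #1}\nopagebreak}
\newcommand{\No}[1]{\par\medskip\noindent #1\ }
\newcommand{\Step}[1]{\par\smallskip\noindent{\bf Step #1}.}

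\begin{document}

\title{Geometric multiplicity one for Bessel and generalized\\ Whittaker models with arbitrary ramification}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Lysenko proved that, in the Bessel model of $\GSp_4$ attached to an unramified character, the Hecke functors take the basic sheaf to irreducible perverse sheaves. We extend this to $\GSpin_{2r+1}$, to characters of any conductor, and to modular coefficients. These results are special cases of a theorem on generalized Whittaker categories, for any parabolic subgroup of a reductive group with connected centre. The Hecke functors on these categories are exact. We attach a conductor to every irreducible object, and show that the object is a Hecke translate of one which sits at its conductor and all of whose translates are irreducible. The non-degeneracy condition under which this holds is necessary and sufficient.
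\end{abstract}

\Sect{0. Introduction}

\No{0.1} Let $F$ be a local field of odd characteristic with ring of integers $\cO$, and let $\tilde F$ be a quadratic \'etale $F$-algebra. It defines a Bessel subgroup $R(F)\subset\GSp_4(F)$, the semidirect product of $\tilde F^*$ with the unipotent radical of the Siegel parabolic. The orbits of $R(F)$ on $\GSp_4(F)/\GSp_4(\cO)$ are indexed by pairs of integers $(a_1,a_2)$ with $a_2\ge0$. Let $\chi$ be a character of $\tilde F^*$ trivial on $\cO^*$. Its conductor is the least $c\ge 0$ such that $\chi$ is trivial on the units of the order of conductor $c$ in $\tilde F$. Spherical Bessel functions of type $\chi$ live on the orbits with $a_1\ge a_2\ge c$, and a Hecke eigenfunction is determined by its value on the orbit $(c,c)$ (Sugano \cite{Su}).

For $c=0$ Lysenko found the geometric form of this multiplicity one property (\cite{Ly}, Theorem~1). Each of the above orbits gives an irreducible $\Qlb$-perverse sheaf $\cB^{(a_1,a_2)}$ on a moduli stack attached to a curve. The Hecke functor $\H(\cA_\lambda,\cdot)$ of a dominant coweight $\lambda$ takes $\cB^{(0,0)}$ to $\cB^{\lambda}$, up to an explicit one-dimensional factor.

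We prove that for every $c\ge 0$, up to a similar factor,
$$
\H(\cA_\lambda,\cB^{(c,c)})\iso\cB^{(c,c)+\lambda}.
$$
The same holds for $\GSpin_{2r+1}$ and for coefficients in $\Flb$. The character may be wildly ramified. It may even be replaced by an arbitrary irreducible perverse sheaf on a generalized Jacobian (Theorem~\ref{Th_Bessel} and Corollary~\ref{Cor_Ly}).

\No{0.2} These statements follow from a general one. Let $G$ be reductive, with connected centre and simply connected derived group, and let $P=MU$ be a parabolic subgroup. Take any family of $M$-torsors on a curve, with a character $\varphi$ of the corresponding twisted form of $U$. We consider all $\varphi$-equivariant perverse sheaves on Drinfeld's compactification, with poles allowed at a point $x$. No equivariance under a subgroup of $M$ is imposed, so all levels of ramification are treated at once.

The irreducible objects turn out to be indexed by pairs $(\cG,\mu)$. Here $\cG$ is an irreducible perverse sheaf on the arc space at $x$ of the flag bundle of the $M$-torsor. It has a conductor $(c_i(\cG))$, with one component for each simple root $\al_i$ of $G$, and $\mu$ is a coweight with $\<\mu,\al_i\>\ge c_i(\cG)$ for all $i$. Our main result, Theorem~\ref{Th_main}, says that the Hecke functors are t-exact, and that
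$$
\H(\cA_\lambda,\cB^\mu_\cG)\iso\cB^{\mu+\lambda}_\cG\qquad\mbox{if}\quad\<\mu,\al_i\>=c_i(\cG)\ \mbox{ for all }i.
$$
Suppose that $\varphi$ is nonzero on the $M$-module generated by each simple root space of $U$. Then every irreducible object is obtained in this way, and the Grothendieck group is a free module over the representation ring of $\check G$. Conversely, this condition on $\varphi$ is necessary for every irreducible object to be so obtained. We do not describe the extensions between irreducible objects.

\No{0.3} For the Borel subgroup and the standard character, the formula is due to Frenkel, Gaitsgory and Vilonen \cite{FGV}; a modular version is in \cite{BGMRR}. The Waldspurger model with an unramified character is treated in \cite{Ly2}. For complex coefficients and spherical level, the equivalences of \cite{BFGT}, \cite{BFT} and \cite{TY1} describe the whole derived category for several Gan--Gross--Prasad pairs. A metaplectic analogue of the formula for Gaiotto categories appears in \cite{TY2}.

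When $P=G$, our theorem concerns all perverse sheaves on the affine Grassmannian. In this case exactness is due to Gaitsgory \cite{Ga}. The formula was known at Iwahori level, where it is the geometric Steinberg formula: see \cite{ABBGM} for $\Qlb$-coefficients, and Achar and Riche \cite{AR} for modular coefficients, Whittaker variants and full faithfulness. These are the results closest to Theorem~\ref{Th_main}. They concern sheaves attached to the orbits of a fixed group, whereas here the support and the local system are arbitrary.

\No{0.4} As in \cite{FGV}, \cite{Ly} and \cite{AR}, we bound the dimension of the fibres of a Hecke correspondence, and then show that the components of maximal dimension do not contribute. For the second step we use the geometric Casselman--Shalika formula of \cite{FGV}. The new ingredient is a contraction argument (Lemma~\ref{Lm_contract}). It shows that a contributing component would make $\cG$ invariant under a root subgroup larger than its conductor allows. Purity and the decomposition theorem are not applied to the sheaves under study.

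\Sect{1. Compactifications and conductors}

\No{1.1} {\scshape Notation.} The ground field $k$ is algebraically closed of characteristic $p>0$. Let $X$ be a smooth projective connected curve with canonical bundle $\Omega$. Fix $x\in X$, with completed local ring $\cO=k[[t]]$ and fraction field $F$. The coefficient field $\EE$ is $\Qlb$ or $\Flb$, where $\ell\ne p$. Let $\cL_\psi$ be the Artin--Schreier sheaf of a nontrivial character $\psi:\mathbb F_p\to\EE^*$.

Complexes are constructible and bounded on each quasi-compact open substack. On an ind-stack they are supported on a closed algebraic substack. The symbols $\D^{\le n}$ and $\pH^n$ refer to the perverse t-structure. We ignore Tate twists and nilpotents.

We use the following facts (\cite{BBD}, 4.2.4--4.2.6) about a smooth surjection $f$ with connected fibres of dimension $d$. The functor $f^*[d]$ is fully faithful on perverse sheaves, and its image is stable under subquotients. For $K$ perverse, $f_!K\in\D^{\le d}$, and the adjunction map $K\to f^*(\pH^df_!K)[d]$ is surjective.

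Let $G$ be a connected reductive group such that $[G,G]$ is simply connected and the centre is a torus. Fix $T\subset B=TN$. Write $\Lambda\supset\Lambda^+$ for the coweights and the dominant coweights, $\al_i$ $(i\in I)$ for the simple roots, and $\rh$ for the half sum of the positive roots. By the assumption on the centre, we may choose $\omega_i\in\Lambda$ with $\<\omega_i,\al_j\>=\delta_{ij}$. Let $\bx_{\be}:\mathbb G_a\to G$ be a Chevalley system of root subgroups, and $\bx_i=\bx_{\al_i}$. For $n\in N(F)$ let $n_i\in F$ be its coordinate at $\al_i$.

In $\Gr=G(F)/G(\cO)$ we have the orbits $\Gr^\lambda=G(\cO)t^\lambda$ and $S^\nu=N(F)t^\nu$. By \cite{MV}, the category $\Sph$ of $G(\cO)$-equivariant perverse sheaves on $\Gr$ is equivalent, as a tensor category, to the category of representations of $\check G$ over $\EE$. The intersection $S^\nu\cap\Gr^\lambda$ is empty unless $w_0\lambda\le\nu\le\lambda$, and when nonempty it has pure dimension $\<\lambda+\nu,\rh\>$. It equals $N(\cO)t^\lambda$ for $\nu=\lambda$ and $\{t^\nu\}$ for $\nu=w_0\lambda$.

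Let $\cJ_\lambda$ be the extension by zero of $\EE[\<\lambda,2\rh\>]$ from $\Gr^\lambda$. The perverse sheaf $\cA^!_\lambda=\pH^0\cJ_\lambda$ corresponds to the Weyl module. The intersection cohomology sheaf $\cA_\lambda$ corresponds to its irreducible quotient.

\No{1.2} Let $P=MU\supset B$ be the standard parabolic attached to $I_M\subset I$. We use the notation $\Lambda_M^+$, $N_M$, $\rh_M$ for $M$, and $B_M^-$ for its negative Borel subgroup. Grade the roots of $U$ by the sum of their coefficients outside $I_M$. Let $\gv$ be the quotient of $U$ by the root subgroups of degree $\ge2$. It is a representation of $M$. For $i\notin I_M$ let $e_i\in\gv$ be the root vector of $\al_i$, and $\gv_i\subset\gv$ the $M$-submodule it generates.

\begin{Def}
A {\it datum} consists of an algebraic stack $Z$ locally of finite type, an $M$-torsor $\cF_M$ on $Z\times X$, and a linear map $\varphi:\gv_{\cF_M}\to\cO_Z\boxtimes\Omega$. It is {\it non-degenerate} if, for all $z\in Z(k)$ and $i\notin I_M$, the restriction of $\varphi$ to $(\gv_i)_{\cF_M}|_{z\times X}$ is not identically zero.
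\end{Def}

Fix a datum. With the notation of (\cite{BG}, 4.1), put
$$
\cY={}_{x,\infty}\widetilde{\Bun}_P\times_{\Bun_M}Z.
$$
This ind-algebraic stack classifies a point of $Z$, a $G$-torsor $\cF_G$ on $X$, and injections
$$
\kappa^V:(V^U)_{\cF_M}\hookrightarrow V_{\cF_G}(\infty x),
$$
one for each $G$-module $V$, subject to the Pl\"ucker relations. Equivalently, $\kappa$ is a section over $X-x$ of the bundle with fibre the affine closure $\overline{G/U}$, twisted by $\cF_G$ and $\cF_M$, which lies generically in $G/U$.

\No{1.3} {\scshape Strata.} We recall the stratification from (\cite{BG}, 4.1 and 6.2). At a point of $\cY$, the saturations of the $\kappa^V$ define a reduction $\cF_P$ of $\cF_G$ to $P$. The torsor $\cF'_M=\cF_P/U$ is a modification of $\cF_M$ at finitely many points. The part of this modification away from $x$ is called the {\it defect}.

The defects of a given degree in $\pi_1(M)$ form an algebraic stack over $Z$. Take in it the closed substack where $\varphi$ has no pole on the modified torsor, and let $\hZ$ be the disjoint union of these substacks over all degrees. The part of degree zero is $Z$. We also write $\cF_M$ for the modified torsor on $\hZ\times X$. Thus $\hZ$ carries a datum, which is non-degenerate if the original one is.

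Let $\hZ^{(m)}\to\hZ$ classify trivializations of $\cF_M$ modulo $t^m$ at $x$, and let $\hZ^{(\infty)}$ be the limit. The group $M(\cO)$ acts on it on the right. A point $z\in\hZ^{(\infty)}$ gives a linear form $\varphi_z:\gv(F)\to F\,dt$, and $\varphi_{zg}(v)=\varphi_z(gv)$. For $\mu\in\Lambda_M^+$ put
$$
M_\mu=M(\cO)\cap t^\mu M(\cO)t^{-\mu},\qquad U_\mu=t^\mu U(\cO)t^{-\mu},\qquad \hZ_\mu=\hZ^{(\infty)}/M_\mu .
$$
The group $M_\mu$ is connected and contains $B_M^-(\cO)$. The stack $\hZ_\mu$ classifies a point of $\hZ$ with a modification $\cF'_M$ of $\cF_M$ at $x$ of type $\mu$. Put
$$
\cY_\mu=\hZ_\mu\times_{\Bun_M}\Bun_P .
$$
The parts of the $\cY_\mu$ lying over the connected components of $\hZ$ are disjoint locally closed substacks of $\cY$. We call them {\it strata}. A quasi-compact substack of $\cY$ meets only finitely many of them. At the remaining points of $\cY$ the form $\varphi$ has a pole on $\gv_{\cF'_M}$ away from $x$.

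The projection $q_\mu:\cY_\mu\to\hZ_\mu$ has a section $\sigma_\mu$ given by $M\subset P$. It is an iterated torsor under vector bundle stacks. By Riemann--Roch its relative dimension is $d_0+\<\mu,2\rh-2\rh_M\>$, where $d_0$ is a locally constant function on $\hZ$ which does not depend on $\mu$.

Let $\hZ_\mu^+\subset\hZ_\mu$ be the closed substack where $\varphi$ is regular on $\gv_{\cF'_M}$. Over it we have a function $\ev_\mu$, the image of the class of $\cF_P$ under $H^1(X,\gv_{\cF'_M})\to H^1(X,\Omega)=k$. We choose the sign as follows: regluing $\sigma_\mu(z)$ at $x$ by $u\in U(F)$ gives a point with $\ev_\mu=\Res\varphi_z(u)$.

\No{1.4} {\scshape Equivariant sheaves.} We follow (\cite{FGV}, Sect.~6) and (\cite{Ly}, 1.2.3). For $y\in X-x$ consider the open part of $\cY$ where there is no defect at $y$. Let $\cX_y$ be the groupoid over it which classifies two points over the same point of $Z$, together with an isomorphism of their $G$-torsors on $X-y$ compatible with $\kappa$. The two points differ by a regluing of $\cF_P$ at $y$ by a loop in $U$. Applying $\varphi$ to this loop and taking the residue gives $\ev:\cX_y\to\A^1$.

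The groupoid $\cX_y$ is an increasing union of subgroupoids on which both projections $\pr,\act$ are smooth, with affine spaces as fibres. A complex $K$ is called {\it equivariant} if on all of these subgroupoids, and for all $y$,
$$
\act^*K\iso\pr^*K\otimes\ev^*\cL_\psi .
$$
Since $\pr^*$ is fully faithful, the equivariant complexes form a full triangulated subcategory $\D^\varphi(\cY)$. It is stable under perverse truncation, and its heart $\P^\varphi(\cY)$ is stable under subquotients. Verdier duality $\DD$ exchanges $\varphi$ and $-\varphi$. The same definition applies on each stratum. By smooth base change, restriction to a stratum and the functors $j_!,j_*,j_{!*}$ from a stratum preserve equivariance.

\begin{Lm}\label{Lm_strata}
An object of $\D^\varphi(\cY)$ has zero stalks outside the $\cY_\mu$. The equivariant complexes on $\cY_\mu$ are exactly the complexes $q_\mu^*\cK\otimes\ev_\mu^*\cL_\psi$ with $\cK$ supported on $\hZ_\mu^+$.
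\end{Lm}
\begin{proof}
The argument is that of (\cite{FGV}, Lemma~6.2.8). Take a point of $\cY$, and $y\ne x$ away from its defect. Its stabilizer in $\cX_y$ is the group of sections of $U_{\cF_P}$ over the affine curve $X-y$.

Suppose that $\varphi$ has a pole on $\gv_{\cF'_M}$. Prescribing jets at the poles and using the residue theorem, we find $v\in H^0(X-y,\gv_{\cF'_M})$ with $\Res_y\varphi(v)\ne0$. The line through $v$ lifts to the stabilizer, and $\ev^*\cL_\psi$ is not constant on it. So the stalk of an equivariant complex at this point vanishes.

Over $\hZ_\mu^+$ we have $\ev=\ev_\mu\circ\act-\ev_\mu\circ\pr$. So the complexes in the statement are equivariant. Conversely, let $K$ be equivariant and $K'=K\otimes\ev_\mu^*\cL_\psi^{-1}$. Restrict the groupoid to the arrows starting on the section $\sigma_\mu$. There we get $\act^*K'\iso\act^*q_\mu^*\sigma_\mu^*K'$. Torsors under $U$ on $X-y$ are trivial. Hence, locally on $\hZ_\mu^+$ and for a large enough subgroupoid, this restricted map $\act$ is a smooth surjection with affine spaces as fibres. So $K'$ is locally a pullback under $q_\mu$. As $q_\mu^*$ is fully faithful, it is one globally.
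\end{proof}

\No{1.5} {\scshape Hecke functors.} For $\cA\in\Sph$ the functor $\H(\cA,\cdot)$ is defined as in (\cite{Ly}, 1.3). The stalk of $\H(\cA,K)$ at $\eta\in\cY$ is the compactly supported cohomology of the space of modifications $\eta'$ of $\eta$ at $x$. The coefficients are $K_{\eta'}$ tensored with the stalk of $\cA$ at the position of $\eta$ relative to $\eta'$. The same definition applies to any bounded $G(\cO)$-equivariant complex on $\Gr$, for example $\cJ_\lambda$.

Modifications at $x$ commute with the groupoids $\cX_y$, so these functors preserve $\D^\varphi(\cY)$. They are compatible with convolution, and $\DD\H(\cA,K)\iso\H(\DD\cA,\DD K)$.

\No{1.6} {\scshape An action of $M(\cO)U(F)$.} Let $\D(\hZ^{(\infty)})$ be the direct limit of the categories $\D(\hZ^{(m)})$ under pullback, shifted so as to be t-exact. For $K$ on $\cY$ or on $\cY_\mu$ define $\Phi_\mu(K)\in\D(\hZ^{(\infty)})$ as follows. For $m$ large, take the pullback of $K$ under
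$$
\hZ^{(m)}\to\hZ_\mu\stackrel{\sigma_\mu}{\longrightarrow}\cY_\mu
$$
and shift it by $[\dim M(\cO/t^m)-d_0-\<\mu,2\rh\>]$. The first arrow has relative dimension $\dim M(\cO/t^m)-\<\mu,2\rh_M\>$. So by Lemma~\ref{Lm_strata} the functor $\Phi_\mu$ is t-exact and conservative on equivariant complexes on $\cY_\mu$. In particular, $K\in\D^\varphi(\cY)$ lies in $\D^{\le n}$ if and only if every $\Phi_\mu(K)$ does.

Put $\Gamma=M(\cO)U(F)$ and $\Gamma_\mu=M_\mu U_\mu$. For $\gamma=gu$ with $g\in M(\cO)$, $u\in U(F)$, and for $\cG\in\D(\hZ^{(\infty)})$, define $\gamma\cG$ by
\begin{equation}\label{action}
(\gamma\cG)_z=\cG_{zg}\otimes(\cL_\psi)_{\Res\varphi_{zg}(u)} .
\end{equation}
Since $\varphi_{zg}(v)=\varphi_z(gv)$, this is an action of $\Gamma$.

A {\it family} is a morphism $\gamma:Y\to\Gamma$ from a smooth connected affine variety. For $m$ large, formula (\ref{action}) followed by the shift $[\dim Y]$ defines a complex $\gamma\cG$ on $\hZ^{(m)}\times Y$. It is obtained from $\cG\boxtimes\EE[\dim Y]$ by an automorphism and a rank one twist. So the functor $\cG\mapsto\gamma\cG$ is t-exact and preserves irreducibility.

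We say that $\gamma$ {\it carries $\cG$ to $\cG'$} if $\gamma\cG\iso\cG'\boxtimes\EE[\dim Y]$. A subgroup {\it fixes} $\cG$ if every family in it carries $\cG$ to itself. The relation ``carries'' is compatible with products, inverses and base change in $Y$. We shall also use the following property.
\begin{itemize}
\item[$(*)$] Let $\cG,\cG'$ be irreducible perverse sheaves. If the restriction of $\gamma$ to a nonempty open subset of $Y$ carries $\cG$ to $\cG'$, then so does $\gamma$.
\end{itemize}
Indeed, the two perverse sheaves to be compared are irreducible, and they agree on an open substack meeting their supports.

The connected group $M_\mu$ fixes a perverse sheaf $\cG$ if and only if $\cG$ descends to $\hZ_\mu$. The group $U_\mu$ fixes $\cG$ if and only if $\Res\varphi_z$ vanishes on $t^\mu\gv(\cO)$ for all $z$ in its support. This means that the support lies over $\hZ_\mu^+$. Hence $\Phi_\mu$ gives a bijection between the irreducible equivariant perverse sheaves on $\cY_\mu$ and the irreducible perverse sheaves on $\hZ^{(\infty)}$ fixed by $\Gamma_\mu$.

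\No{1.7} {\scshape Conductors.} Order the positive roots $\be_1,\dots,\be_s$ by means of a reduced expression of $w_0$. For each $j$ there is an element of the Weyl group which makes $\be_j$ simple and keeps the $\be_l$ with $l>j$ positive. So there is a coweight orthogonal to $\be_j$ and positive on all $\be_l$ with $l>j$.

\begin{Lm}\label{Lm_contract}
Let $\cG,\cG'$ be irreducible perverse sheaves on $\hZ^{(\infty)}$ fixed by $T(\cO)$. Suppose that an element
$$
n=\bx_{\be_1}(a_1)\cdots\bx_{\be_s}(a_s)\in N(F)\cap\Gamma
$$
carries $\cG$ to $\cG'$. Then $\cG'\iso\cG$, and for every $j$ the group $\bx_{\be_j}(a_j\cO)$ fixes $\cG$.
\end{Lm}
\begin{proof}
Each factor of $n$ lies in $\Gamma$, because $N(F)\cap\Gamma=N_M(\cO)U(F)$. Let $\omega$ be a strictly dominant coweight. The family $\omega(b)\,n\,\omega(b)^{-1}$, $b\in\Gm$, carries $\cG$ to $\cG'$. It extends to $b=0$ with value $1$. By $(*)$ we get $\cG'\iso\cG$.

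Suppose that $\bx_{\be_j}(a_j)\cdots\bx_{\be_s}(a_s)$ carries $\cG$ to itself, as is now known for $j=1$. Repeat the argument with a coweight orthogonal to $\be_j$ and positive on the later roots. It shows that $\bx_{\be_j}(a_j)$ carries $\cG$ to itself. Hence so does the product of the remaining factors. By induction, every factor of $n$ carries $\cG$ to itself.

Finally, $\be_j$ is conjugate to a simple root, so there is $\omega\in\Lambda$ with $\<\omega,\be_j\>=1$. Let $b$ run through the polynomials in $t$ of degree $<m$. On the open set where $b(0)\ne0$ we have $\omega(b)\in T(\cO)$, so the family
$$
\bx_{\be_j}(ba_j)=\omega(b)\,\bx_{\be_j}(a_j)\,\omega(b)^{-1}
$$
carries $\cG$ to itself. By $(*)$ this holds on the whole space of polynomials. For $m$ large the group $\bx_{\be_j}(t^ma_j\cO)$ acts trivially on $\cG$, and the lemma follows.
\end{proof}

\begin{Def}
Let $\Irr$ be the set of isomorphism classes of irreducible perverse sheaves on $\hZ^{(\infty)}$ fixed by $B_M^-(\cO)$. The {\it conductor} of $\cG\in\Irr$ is the collection
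$$
c_i(\cG)=\inf\{e\in\ZZ\mid \bx_i(t^e\cO)\ \mbox{is contained in $\Gamma$ and fixes}\ \cG\},\qquad i\in I.
$$
\end{Def}

Thus $c_i(\cG)\in\ZZ\cup\{-\infty\}$, and $c_i(\cG)\ge0$ for $i\in I_M$.

\begin{Lm}\label{Lm_conductor}
Let $\cG\in\Irr$.

1) A coweight $\mu$ satisfies $\<\mu,\al_i\>\ge c_i(\cG)$ for all $i\in I$ if and only if $\mu\in\Lambda_M^+$ and $\Gamma_\mu$ fixes $\cG$.

2) If the datum is non-degenerate, all $c_i(\cG)$ are finite.
\end{Lm}
\begin{proof}
1) The ``if'' part is clear. Assume the inequalities; they imply $\mu\in\Lambda^+_M$. We show by induction on the height that $\bx_{\be}(t^{\<\mu,\be\>}\cO)$ fixes $\cG$ for every positive root $\be$.

For simple roots this is the assumption. Otherwise choose $i$ such that $\be-\al_i$ is a root, and let $\be'$ be the lowest root of the $\al_i$-string through $\be$. It is positive and of smaller height. So the element
$$
\bx_i(t^{\<\mu,\al_i\>})\;\bx_{\be'}(t^{\<\mu,\be'\>})\;\bx_i(t^{\<\mu,\al_i\>})^{-1}
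$$
carries $\cG$ to itself. Since $\be'-\al_i$ is not a root, Chevalley's commutator formula shows that its coordinate at $\be$ is $\pm t^{\<\mu,\be\>}$, for any order of the roots. Lemma~\ref{Lm_contract} completes the induction.

The product of $B_M^-(\cO)$ with these root subgroups is open and dense in $\Gamma_\mu$, and $\Gamma_\mu$ acts on $\cG$ through a finite-dimensional quotient. Now apply $(*)$.

2) Suppose that $c_i(\cG)=-\infty$, so $i\notin I_M$. Then $\varphi_z(e_i)=0$ for every $z$ in the support of $\cG$. This support is stable under a congruence subgroup of $M(\cO)$, which is Zariski dense in $M_F$. So $\varphi_z$ vanishes on $\gv_i(F)$, and the datum is degenerate.
\end{proof}

Let $\cG\in\Irr$, and let $\mu$ satisfy $\<\mu,\al_i\>\ge c_i(\cG)$ for all $i$. There is a unique irreducible equivariant perverse sheaf $K$ on $\cY_\mu$ with $\Phi_\mu(K)=\cG$. It lives on a single stratum. We denote by $\cB^\mu_\cG$ its Goresky--MacPherson extension to $\cY$. By Lemmas~\ref{Lm_strata} and~\ref{Lm_conductor}, {\it the $\cB^\mu_\cG$ are pairwise non-isomorphic, and they are all the irreducible objects of $\P^\varphi(\cY)$}.

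\Sect{2. Hecke translates of irreducible sheaves}

\No{2.1} Call an irreducible object $\cB$ of $\P^\varphi(\cY)$ {\it primitive} if its translates $\H(\cA_\lambda,\cB)$, $\lambda\in\Lambda^+$, are all irreducible.

\begin{Th}\label{Th_main}
1) For every $\cA\in\Sph$ the functor $\H(\cA,\cdot)$ is t-exact on $\D^\varphi(\cY)$.

\smallskip\noindent
2) Let $\cG\in\Irr$ and $\mu\in\Lambda$ satisfy $\<\mu,\al_i\>=c_i(\cG)$ for all $i\in I$. Then for every $\lambda\in\Lambda^+$ there is a canonical isomorphism
$$
\H(\cA_\lambda,\cB^\mu_\cG)\iso\cB^{\mu+\lambda}_\cG .
$$
Moreover, the functor $\Sph\to\P^\varphi(\cY)$, $\cA\mapsto\H(\cA,\cB^\mu_\cG)$, is fully faithful.

\smallskip\noindent
3) Every irreducible object of $\P^\varphi(\cY)$ is a translate of a primitive one if and only if the datum is non-degenerate.
\end{Th}

\No{2.2} Fix $\lambda\in\Lambda^+$ and $\mu,\nu\in\Lambda_M^+$. Put $\lambda^*=-w_0\lambda$ and
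$$
d=\<\lambda+\mu-\nu,\rh\>,\qquad Q=\Gamma t^\mu\cap t^\nu\Gr^{\lambda^*}\subset\Gr .
$$
So $Q$ consists of those points of the orbit $\Gamma t^\mu$ relative to which $t^\nu$ has position $\lambda$.

\begin{Pp}\label{Pp_dim}
1) We have $\dim Q\le d$ and $\dim(Q-S^\mu)<d$. Moreover, $Q\cap S^\mu\subset(N(F)\cap\Gamma)t^\mu$.

2) If $\nu=\lambda+\mu$ then $Q=\{t^\mu\}$.

3) If $\nu\ne\lambda+\mu$, then every irreducible subvariety of $Q\cap S^\mu$ of dimension $d$ contains a point $nt^\mu$ such that $n_i\notin t^{\<\mu,\al_i\>}\cO$ for some $i\in I$.
\end{Pp}
\begin{proof}
Apply the facts recalled in 1.1 to $M$. They show that $\Gamma t^\mu$ meets $S^{\mu'}$ only if $\mu-\mu'$ is a sum of positive coroots of $M$, and that $\Gamma t^\mu\cap S^\mu=N_M(\cO)U(F)t^\mu$. Further,
$$
t^{-\nu}(Q\cap S^{\mu'})\subset S^{\mu'-\nu}\cap\Gr^{\lambda^*},
$$
and the right-hand side has dimension at most $\<\lambda+\mu'-\nu,\rh\>$. This gives 1). It also gives 2), since $w_0\lambda^*=-\lambda$.

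For 3), put $\theta=\nu-\mu$ and define $h:S^{-\theta}\to\A^1$ by
$$
h(t^{-\nu}nt^\mu)=\sum_i\Res(t^{-\<\mu,\al_i\>}n_i\,dt).
$$
We use Theorem~1 of \cite{FGV}, with the triple $(\lambda,\mu,\nu)$ there taken to be $(\lambda^*,\theta,-\theta)$. It concerns the cohomology, with $\Qlb$-coefficients,
\begin{equation}\label{CS}
H^\bullet_c(S^{-\theta}\cap\overline{\Gr}{}^{\lambda^*},\ \cA_{\lambda^*}\otimes h^*\cL_\psi).
\end{equation}
It states that (\ref{CS}) vanishes if $\theta$ is not dominant. For dominant $\theta$ it identifies (\ref{CS}) with the space of invariant linear forms on the tensor product of the irreducible $\check G$-modules of highest weights $\lambda^*$ and $\theta$. As $\theta\ne\lambda$, it vanishes in both cases.

By parity, the $\Qlb$-sheaf $\cA_{\lambda^*}$ has stalks in degrees $\le-\<\lambda',2\rh\>-2$ on each boundary orbit $\Gr^{\lambda'}$. So the boundary contributes to (\ref{CS}) only in degrees $\le-\<\theta,2\rh\>-2$. In degree $-\<\theta,2\rh\>$ we obtain
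$$
H_c^{2d}(S^{-\theta}\cap\Gr^{\lambda^*},h^*\cL_\psi)=0 .
$$
Hence $h$ is not identically zero on any irreducible component of $S^{-\theta}\cap\Gr^{\lambda^*}$. The translate by $t^{-\nu}$ of the given subvariety is dense in such a component, and 3) follows.
\end{proof}

\No{2.3} Keep the notation of 2.2. The next proposition contains the main step of the proof.

\begin{Pp}\label{Pp_key}
Let $j$ be the inclusion of a stratum of $\cY_\mu$, and let $K$ be an equivariant complex on this stratum. Put $\cG=\Phi_\mu(K)$ and $C=\Phi_\nu(\H(\cJ_\lambda,j_!K))$. Then $C$ lives over the same component of $\hZ$ as $\cG$, and the following holds.

1) If $K\in\D^{\le0}$ then $C\in\D^{\le0}$.

2) If $d<0$ then $C=0$. If $\nu=\lambda+\mu$ then $C\iso\cG$ canonically.

3) Suppose that $\cG\in\Irr$ and $\<\mu,\al_i\>=c_i(\cG)$ for all $i$. If $\nu\ne\lambda+\mu$ then $C\in\D^{\le-1}$.
\end{Pp}
\begin{proof}
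\Step{1} For $z\in\hZ^{(\infty)}$ and $w\in\Gr$, let $\eta(z,w)\in\cY$ be the point obtained from $\cF_M\times^MG$ by regluing at $x$ by $w$. The functor $\Phi_\nu$ is, up to shift, the pullback under $z\mapsto\eta(z,t^\nu)$. The modifications at $x$ of $\eta(z,t^\nu)$ are the points $\eta(z,w)$ with $w\in\Gr$. Such a point lies in $\cY_\mu$ if and only if $w\in\Gamma t^\mu$. If $w=gut^\mu$, its image in $\hZ_\mu$ is the class of $zg$, and the value of $\ev_\mu$, when defined, is $\Res\varphi_{zg}(u)$.

Stratify $Q$ by finitely many smooth connected affine varieties $Q_a$, each with a family $\gamma_a:Q_a\to\Gamma$ such that $w=\gamma_a(w)t^\mu$. This is possible because $\Gamma\to\Gamma t^\mu$ has sections locally in the Zariski topology. By Proposition~\ref{Pp_dim}, 1), we may arrange that the $Q_a$ of dimension $d$ are open in $Q$, and that the corresponding $\gamma_a$ take values in $N(F)\cap\Gamma$.

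Let $\pr:\hZ^{(m)}\times Q_a\to\hZ^{(m)}$ be the projection, with $m$ large. By Lemma~\ref{Lm_strata}, formula (\ref{action}) and base change, $C$ is an iterated extension of the complexes
\begin{equation}\label{pieces}
C_a=\pr_!(\gamma_a\cG)[2d-\dim Q_a].
\end{equation}
Here $2d$ is the sum of $\<\lambda,2\rh\>$, which comes from $\cJ_\lambda$, and of $\<\mu-\nu,2\rh\>$, which comes from the normalizations of $\Phi_\mu$ and $\Phi_\nu$. If $\cG\in\D^{\le0}$ then $C_a\in\D^{\le2\dim Q_a-2d}$. So 1) and 2) follow from Proposition~\ref{Pp_dim}.

\Step{2} Assume the hypotheses of 3). The $C_a$ with $\dim Q_a<d$ lie in $\D^{\le-2}$. Hence
$$
\pH^0C=\bigoplus_{\dim Q_a=d}\pH^d\pr_!(\gamma_a\cG).
$$
Suppose that a summand $\cG'=\pH^d\pr_!(\gamma_a\cG)$ is nonzero. The adjunction map $\gamma_a\cG\to\cG'\boxtimes\EE[d]$ is surjective and its source is irreducible. So it is an isomorphism. Thus $\cG'$ is irreducible, and $\gamma_a$ carries $\cG$ to $\cG'$. Since $\pH^0C$ is a pullback from $\hZ_\nu$, so is $\cG'$. In particular, $T(\cO)$ fixes $\cG'$.

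By Proposition~\ref{Pp_dim}, 3), there are a value $n$ of $\gamma_a$ and an index $i$ with $n_i\notin t^{\<\mu,\al_i\>}\cO$. Note that the class of $n_i$ modulo $t^{\<\mu,\al_i\>}\cO$ depends only on the point $nt^\mu$. By Lemma~\ref{Lm_contract}, the group $\bx_i(n_i\cO)\subset\Gamma$ fixes $\cG$. Therefore $c_i(\cG)<\<\mu,\al_i\>$, a contradiction.
\end{proof}

\No{2.4} {\it Proof of Theorem~\ref{Th_main}.}

\smallskip\noindent
1) On any quasi-compact open substack, an equivariant complex in $\D^{\le0}$ is an iterated extension of finitely many complexes $j_!K$ as in Proposition~\ref{Pp_key}, 1). So each $\H(\cJ_\lambda,\cdot)$ is right t-exact. A bounded $G(\cO)$-equivariant complex in $\D^{\le0}(\Gr)$ is an iterated extension of the $\cJ_\lambda[e]$ with $e\ge0$. So its Hecke functor is right t-exact as well. For $\cA\in\Sph$, left t-exactness follows by Verdier duality.

We note a consequence. If $\cA\in\Sph$ and $K\in\P^\varphi(\cY)$ are nonzero, then $\H(\cA,K)\ne0$. Indeed, let $\cA^\vee$ be the tensor dual of $\cA$. The unit $\cA_0$ embeds into $\cA*\cA^\vee$, so $K$ embeds into $\H(\cA^\vee,\H(\cA,K))$.

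\smallskip\noindent
2) Write $\cB=\cB^\mu_\cG=j_{!*}K$, and let $\cA$ be $\cA_\lambda$ or $\cA_\lambda^!$. The cones of $j_!K\to\cB$ and of $\cJ_\lambda\to\cA$ lie in $\D^{\le-1}$. By the proof of 1), so does the cone of
$$
\H(\cJ_\lambda,j_!K)\to\H(\cA,\cB).
$$
Proposition~\ref{Pp_key} now gives
\begin{equation}\label{strict}
\begin{array}{l}
\pH^0\Phi_\nu(\H(\cA,\cB))=0\quad\mbox{for }\nu\ne\lambda+\mu,\\[3pt]
\pH^0\Phi_{\lambda+\mu}(\H(\cA,\cB))\ \mbox{ is canonically a quotient of }\cG .
\end{array}
\end{equation}

Put $\cB'=\H(\cA_\lambda,\cB)$. This is a nonzero perverse sheaf. Let $\cY'$ be the stratum of $\cY_{\lambda+\mu}$ over the component of $\hZ$ carrying $\cG$. By (\ref{strict}), the $*$-restriction of $\cB'$ to any other stratum lies in $\D^{\le-1}$. The same holds for $\DD\cB'$, because $\DD\cG$ has the same conductor for $-\varphi$ as $\cG$ has for $\varphi$.

It follows that the generic points of the support of $\cB'$ lie in $\cY'$, and that $\cB'$ is the Goresky--MacPherson extension of its restriction to $\cY'$. This restriction is perverse and nonzero. By (\ref{strict}), its image under $\Phi_{\lambda+\mu}$ is $\cG$. Hence $\cB'\iso\cB^{\mu+\lambda}_\cG$.

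We turn to full faithfulness. The contravariant functor $\cA\mapsto\Hom(\H(\cA,\cB),\cB)$ on $\Sph$ is left exact. So it is represented by a rational $\check G$-module $A$, possibly of infinite dimension. Since $\cB\subset\pH^0j_*K$, formula (\ref{strict}) with $\nu=\mu$ shows that $\Hom(\cA^!_\lambda,A)=0$ for $\lambda\ne0$. Thus every highest weight vector of $A$ has weight zero. Then every finite-dimensional submodule of $A$ has only the weight zero, so $\check G$ acts trivially on $A$. Therefore $A=\on{End}(\cB)=\EE$. This proves that
$$
\Hom(\cA,\cA_0)\to\Hom(\H(\cA,\cB),\cB)
$$
is bijective. The case of two arbitrary objects of $\Sph$ follows by rigidity.

\smallskip\noindent
3) Let the datum be non-degenerate, and let $\cB^\nu_\cG$ be irreducible. By Lemma~\ref{Lm_conductor}, $\mu=\sum_ic_i(\cG)\omega_i$ is a coweight and $\nu-\mu\in\Lambda^+$. By 2), $\cB^\mu_\cG$ is primitive and $\cB^\nu_\cG$ is a translate of it.

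For the converse we first show that, for any datum,
\begin{equation}\label{top}
\mbox{if }\ \H(\cA_\lambda,\cB^\mu_\cG)\ \mbox{ is irreducible, it is isomorphic to }\ \cB^{\mu+\lambda}_\cG .
\end{equation}
Let $V$ be the irreducible $G$-module of highest weight $\check\lambda$. On $\cY_\mu$ the map $\kappa^V$ has a pole of order exactly $\<\mu,\check\lambda\>$ at $x$. So if $\cY_{\mu'}$ meets the support of $\cB^\mu_\cG$, then $\<\mu',\check\lambda\>\le\<\mu,\check\lambda\>$ for all dominant $\check\lambda$. Hence $\mu'=\mu$ or $\<\mu',\rh\><\<\mu,\rh\>$.

By Proposition~\ref{Pp_key}, 2), the strata with $\mu'\ne\mu$ do not contribute to $\Phi_{\lambda+\mu}(\H(\cA_\lambda,\cB^\mu_\cG))$, and neither do the boundary orbits of $\Gr^\lambda$. So, over the component of $\hZ$ carrying $\cG$, this complex equals $\cG$. The only irreducible object with this property is $\cB^{\mu+\lambda}_\cG$, which proves (\ref{top}).

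Now let the datum be degenerate. For some $i\notin I_M$ there is a nonempty closed substack of $Z$ over which $\varphi$ vanishes on $\gv_i$. Let $\cG\in\Irr$ be the pullback of an irreducible perverse sheaf on this substack. Then $c_i(\cG)=-\infty$.

Suppose that every irreducible object is a translate of a primitive one. By (\ref{top}), some $\cB^\mu_\cG$ is primitive. The object $\cB^{\mu-\omega_i}_\cG$ is defined, so it has the form $\H(\cA_\lambda,\cB')$ with $\cB'$ primitive. By (\ref{top}) we have $\cB'=\cB_\cG^{\mu-\omega_i-\lambda}$, and $\cB^\mu_\cG\iso\H(\cA,\cB')$ for $\cA=\cA_{\lambda+\omega_i}$. The coweight $\lambda+\omega_i$ is not central, so $\cA*\cA^\vee$ is reducible. By 1) and the consequence noted there,
$$
\H(\cA^\vee,\cB^\mu_\cG)\iso\H(\cA*\cA^\vee,\cB')
$$
is reducible. This contradicts the primitivity of $\cB^\mu_\cG$. \hfill$\square$

\No{2.5} {\scshape Multiplicity one.} Assume that the datum is non-degenerate, and put $\mu_\cG=\sum_ic_i(\cG)\omega_i$. Theorem~\ref{Th_main} gives
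$$
\H(\cA,\cB^{\mu_\cG+\nu}_\cG)\iso\H(\cA_\nu*\cA,\cB_\cG^{\mu_\cG}),\qquad\cA\in\Sph,\quad\nu\in\Lambda^+ .
$$
So the action of $\Sph$ on all irreducible objects is determined by tensor products of $\check G$-modules. In particular:

\begin{Cor}
The Grothendieck group of the objects of finite length in $\P^\varphi(\cY)$ is a free module over the representation ring of $\check G$, with basis $\cB_\cG^{\mu_\cG}$, $\cG\in\Irr$. If $\EE=\Qlb$, the Hecke functors preserve semisimplicity.
\end{Cor}

The following special case needs no computation of conductors.

\begin{Cor}\label{Cor_level}
Suppose that, for every $z\in Z(k)$ and $i\notin I_M$, the restriction of $\varphi$ to $\gv_i$ does not vanish at $x$. Let $\cG$ be the pullback of any irreducible perverse sheaf on $Z$. Then $\H(\cA_\lambda,\cB^0_\cG)\iso\cB^\lambda_\cG$ for all $\lambda\in\Lambda^+$.
\end{Cor}
\begin{proof}
The group $\Gamma_0$ fixes $\cG$, so all $c_i(\cG)\le0$, with equality for $i\in I_M$. Let $i\notin I_M$. The support of $\cG$ is stable under $M$, and $Me_i$ spans $\gv_i$. So the support contains a point $z$ such that $\varphi_z(e_i)$ does not vanish at $x$. Hence $c_i(\cG)=0$.
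\end{proof}

For example, $Z$ may be a stack of bundles for the stabilizer in $M$ of a fixed non-degenerate character, with any level structure at $x$. This covers the Bessel models of Gan, Gross and Prasad for split orthogonal groups in every odd corank (after passing to a similitude spin group as in 1.1), with arbitrary level on the smaller group. It also covers the Shalika model.

For $P=G$, $Z=\on{Spec}k$ and the trivial torsor, we have $\P^\varphi(\cY)=\P(\Gr)$. Theorem~\ref{Th_main} is then a Steinberg formula for every irreducible perverse sheaf on $\Gr$.

\begin{Rem}
The assumption on the centre cannot be dropped. Take $P=G=\on{SL}_2$ and $\EE=\Qlb$, and identify $\Gr$ with the odd component of the affine Grassmannian of $\on{PGL}_2$. The spherical sheaves on that component form a subcategory stable under the Hecke functors. By the Clebsch--Gordan rule it contains no primitive object.
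\end{Rem}

\Sect{3. Bessel sheaves of arbitrary conductor}

\No{3.1} From now on $p>2$ and $G=\GSpin_{2r+1}$ with $r\ge2$. The simple roots are $\al_i=\check\epsilon_i-\check\epsilon_{i+1}$ for $i<r$, and $\al_r=\check\epsilon_r$. Put $\mu_i=\<\mu,\check\epsilon_i\>$. Take $I_M=\{r\}$, so that $M=\Gm^{r-1}\times\GL_2$. The characters $\check\epsilon_i$ with $i<r$ are the projections to the factors $\Gm$. If the $\GL_2$-component of $\mu$ is $(b,b')$, then $\mu_r=b-b'$. The module $\gv_i$ is the line of weight $\al_i$ for $i\le r-2$, and $\gv_{r-1}=\check\epsilon_{r-1}\otimes\mathfrak{sl}_2$.

Let $\pi:\tX\to X$ be a double covering with $\tX$ smooth. It may be split or ramified at $x$. Write $\pi_*\cO_{\tX}=\cO_X\oplus\cE$, so that $\cE^2\iso\cO_X(-D_\pi)$ for the reduced branch divisor $D_\pi$.

Put $Z=\Pic\tX$, the Picard stack. To a line bundle $\cN$ on $\tX$ attach the $M$-torsor
$$
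\cF_M=(\Omega^{r-1}\otimes\cE,\ \Omega^{r-2}\otimes\cE,\ \dots,\ \Omega\otimes\cE;\ L),\qquad L=\pi_*\cN .
$$
Then $\gv_{\cF_M}=\Omega^{\oplus(r-2)}\oplus(\Omega\otimes\cE\otimes\END_0L)$, where $\END_0$ denotes traceless endomorphisms. Multiplication gives a map $\cE\to\END_0L$. Let $\varphi$ be the identity on each summand $\Omega$, and the trace pairing with this map on the last summand. This is a non-degenerate datum.

\No{3.2} For $a\ge0$ let $\tX_a=\on{Spec}_X(\cO_X\oplus\cE(-ax))$. This is the curve obtained from $\tX$ by passing to the order of conductor $a$ over $x$.

Let $\mu\in\Lambda^+_M$ have $\GL_2$-component $(b,b')$, and put $a=\mu_r$. The part $Z_\mu$ of $\hZ_\mu$ over $Z$ classifies a line bundle $\cN$ and a subsheaf $L''\subset L$ with $L/L''\iso\cO/t^a$. The modified rank two bundle is $L'=L''(-b'x)$.

Let $Z_\mu^\circ\subset Z_\mu$ be the open substack where $L''$ generates $\cN$ over $\cO_{\tX}$. On it we have locally $L''=\cO v+t^aL$ for a generator $v$ of $\cN$, so $L''$ is a line bundle on $\tX_a$. This identifies $Z_\mu^\circ$ with $\Pic\tX_a$. For $a\ge a'$ the projection induced by the inclusion of the groups $M_\mu$ sends $L''$ to $L''+t^{a'}L$. On the open parts it is the pullback map $\Pic\tX_a\to\Pic\tX_{a'}$, which is smooth and surjective with connected fibres.

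On $Z_\mu^\circ$ the map $\cE\to\END_0L'$ has a pole of order exactly $a$ at $x$. So at any point of $Z_\mu^\circ$,
\begin{equation}\label{regular}
\varphi\ \mbox{ is regular on }\gv_{\cF'_M}\quad\Longleftrightarrow\quad\mu_1\ge\dots\ge\mu_{r-1}\ge\mu_r .
\end{equation}

Say that an irreducible perverse sheaf $\cK$ on $\Pic\tX_c$ {\it has conductor $c$} if $c=0$, or if $\cK$ is not a shifted pullback from $\Pic\tX_{c-1}$.

For example, let $\chi$ be a multiplicative rank one local system on $\Pic\tX_c$. If $c>0$, assume that it is nontrivial on the kernel of $\Pic\tX_c\to\Pic\tX_{c-1}$. Then its restriction to any connected component, suitably shifted, has conductor $c$. We say that $\chi$ has conductor $c$. These local systems are the geometric counterparts of the characters in 0.1.

Let $\cK$ have conductor $c$, and let $\mu_1\ge\dots\ge\mu_r\ge c$. Put $\cY_\mu^\circ=q_\mu^{-1}(Z^\circ_\mu)$. Pull $\cK$ back to $\cY^\circ_\mu$, tensor it with $\ev_\mu^*\cL_\psi$, and shift it so that it is perverse. The {\it Bessel sheaf} $\cB^\mu_\cK$ is the Goresky--MacPherson extension of the result to $\cY$.

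\begin{Th}\label{Th_Bessel}
Let $\cK$ be an irreducible perverse sheaf on $\Pic\tX_c$ of conductor $c$, with coefficients in $\Qlb$ or $\Flb$. Let $\mu$ be a coweight with $\mu_1=\dots=\mu_r=c$. Then for every $\lambda\in\Lambda^+$ there is a canonical isomorphism
$$
\H(\cA_\lambda,\cB^\mu_\cK)\iso\cB^{\mu+\lambda}_\cK .
$$
The functor $\cA\mapsto\H(\cA,\cB^\mu_\cK)$ from $\Sph$ to $\P^\varphi(\cY)$ is exact and fully faithful.
\end{Th}
\begin{proof}
Let $\cG\in\Irr$ be the pullback to $\hZ^{(\infty)}$ of the Goresky--MacPherson extension of $\cK$ from $Z^\circ_\mu$ to $Z_\mu$.

Let $\nu\in\Lambda_M^+$. If $\nu_r\ge c$, then $\cG$ descends to $Z_\nu$, where it is the Goresky--MacPherson extension of the pullback of $\cK$ to $Z^\circ_\nu$. If $\nu_r<c$, then $\cG$ does not descend to $Z_\nu$, for otherwise $\cK$ would come from $\Pic\tX_{c-1}$.

By (\ref{regular}), it follows that $\Gamma_\nu$ fixes $\cG$ if and only if $\nu_1\ge\dots\ge\nu_r\ge c$, and then $\cB^\nu_\cG=\cB^\nu_\cK$. By Lemma~\ref{Lm_conductor}, $c_i(\cG)=0$ for $i<r$ and $c_r(\cG)=c$. So Theorem~\ref{Th_main} applies.
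\end{proof}

\No{3.3} {\scshape The case of $\GSp_4$.} Let $r=2$. Then $G=\GSp_4$ and $P$ is the Siegel parabolic. After scaling $\varphi$ by a constant, our datum is the one underlying (\cite{Ly}, 2.2--2.5). We now transfer Theorem~\ref{Th_Bessel} to the stack $\cY_R={}_{x,\infty}\overline{\Bun}_{R_\pi}$ of (\cite{Ly}, 2.3.2).

Let $W$ be the five-dimensional orthogonal representation of $G$. The stack $\cY_R$ classifies a $G$-torsor together with maps
$$
\kappa_1:\Omega\otimes\cE\to W_{\cF_G}(\infty x),\qquad\kappa_2:\Omega(-D_\pi)\to\wedge^2W_{\cF_G}(\infty x),
$$
which generically define a reduction to the Bessel subgroup $R_\pi$. Forgetting $\cN$ gives a map $f:\cY\to\cY_R$. Explicitly, $\kappa_1=\kappa^W$, and $\kappa_2$ is the restriction of $\kappa^{\wedge^2W}$ to $\Omega\otimes\cE\otimes\cE\subset\Omega\otimes\cE\otimes\END_0L$.

The Hecke correspondence of $\cY$ is the base change of that of $\cY_R$, so $f_!$ commutes with the Hecke functors. By (\cite{Ly}, 2.4), the map $f$ identifies $\cY^\circ_\mu$ with the stratum ${}_{x,(\mu_1,\mu_2)}\Bun_{R_\pi}$.

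\begin{Lm}\label{Lm_push}
The complex $f_!\cB^\mu_\cK$ is the Goresky--MacPherson extension to $\cY_R$ of the perverse sheaf $K=\cB_\cK^\mu|_{\cY^\circ_\mu}$.
\end{Lm}
\begin{proof}
\Step{1} The support of $\cB^\mu_\cK$ lies in a closed substack $\cY'\subset\cY$ obtained by bounding the poles of $\kappa$ and fixing a connected component of $Z$. We show that $f|_{\cY'}$ is proper. It is of finite type, because $\cY'\to\Bun_G$ is. It is representable, because an automorphism of a point of $\cY$ is determined by its action on $\cF_G$.

Take a point of $\cY_R$ over a discrete valuation ring $A$, with a lift to $\cY'$ over the fraction field. The reduction to $R_\pi$ defines $\cN$ and $\kappa$ near the generic point of the special fibre of $X_A$. The lift defines them on the generic fibre. So they are defined outside finitely many closed points of the regular surfaces $\tX_A$ and $X_A$. Line bundles, and sections of vector bundles, extend uniquely across such points. This verifies the valuative criterion.

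\Step{2} We claim that the stalks of $\cB^\mu_\cK$ vanish at every point with nonzero defect. Suppose that there is a defect at $y\ne x$. Then $\kappa^W$ has a zero of some order $e>0$ at $y$. If $\varphi$ were regular on $\gv_{\cF'_M}$ at $y$, then $\cE(ey)$ would act on $L'$ by regular endomorphisms near $y$. Taking squares, we would get $\cO_X(2ey-D_\pi)\subset\cO_X$ near $y$. This is impossible since $D_\pi$ is reduced. The claim follows from Lemma~\ref{Lm_strata}.

For a point without defect, its image under $f$ determines $\cN$ and $\kappa$ away from $x$. The extensions of $\cN$ to $\tX$ are indexed by the divisors supported on $\pi^{-1}(x)$. So $f$ is quasi-finite on each stratum of $\cY'$ on which $\cB^\mu_\cK$ has a nonzero stalk.

\Step{3} Put $C=f_!\cB^\mu_\cK$, and let $j$ be the inclusion of the stratum into $\cY_R$. By Step 2 we have $C\ne0$, and the cone of $j_!K\to C$ lies in $\D^{\le-1}$. By Step 1 the same applies to $\DD C$. So $C$ is perverse, it is a quotient of $\pH^0j_!K$, and it embeds into $\pH^0j_*K$. As $K$ is irreducible, $C\iso j_{!*}K$.
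\end{proof}

Let $\chi$ be a multiplicative rank one local system on $\Pic\tX_c$ of conductor $c$, and let $a_1\ge a_2\ge c$. On the stratum ${}_{x,(a_1,a_2)}\Bun_{R_\pi}$ the rank two bundle $L'$ is a line bundle on $\tX_{a_2}$. So the stratum maps to $\Pic\tX_c$. Pull $\chi$ back under this map, tensor it with the pullback of $\cL_\psi$, and shift it so that it is perverse. Let $\cB_\chi^{(a_1,a_2)}$ be the Goresky--MacPherson extension of the result to $\cY_R$. Write $\chi_x$ for the fibre of $\chi$ at the pullback of $\cO_X(x)$ to $\tX_c$.

\begin{Cor}\label{Cor_Ly}
Let $\lambda\in\Lambda^+$ have $\GL_2$-component $(b,b')$. On ${}_{x,\infty}\overline{\Bun}_{R_\pi}$ there is a canonical isomorphism
$$
\H(\cA_\lambda,\cB_\chi^{(c,c)})\iso\cB_\chi^{(c+\lambda_1,\,c+\lambda_2)}\otimes\chi_x^{\otimes b'} .
$$
\end{Cor}
\begin{proof}
Take $\mu$ with $\mu_1=c$ and $\GL_2$-component $(c,0)$. Apply Theorem~\ref{Th_Bessel} and Lemma~\ref{Lm_push} on each connected component of $\Pic\tX_c$, and take the direct sum, which is locally finite. On $\cY^\circ_{\mu+\lambda}$ the local system $\chi$ is evaluated at $L''=L'(b'x)$. By multiplicativity this produces the factor $\chi_x^{\otimes b'}$.
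\end{proof}

Take $c=0$, $\EE=\Qlb$, and let $\chi$ be the automorphic local system of a rank one local system on $\tX$. Then $b'$ is the integer denoted $\<\lambda,\check\nu\>$ in \cite{Ly}, and Corollary~\ref{Cor_Ly} becomes Theorem~1 of that paper.

\end{document}
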